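\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\def\ol{\overline}
\def\e{\varepsilon}
\def\O{{\mathcal{O}}}
\def\G{{\mathcal{G}}}
\def\L{{\mathcal{L}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Anticanonical Iitaka dimensions]{Superadditivity of anticanonical Iitaka dimensions and a canonical bundle formula in positive characteristic}
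\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the anticanonical analogue of Iitaka's conjecture, $\kappa(X,-K_X)\le\kappa(F,-K_F)+\kappa(Y,-K_Y)$, in every dimension and every positive characteristic. We assume that the stable base locus of $-K_X$ does not dominate $Y$, and that the geometric generic fiber $F$ is strongly $F$-regular, or is klt and has a log resolution. No global Frobenius splitting of $F$ is required. The proof rests on a canonical bundle formula with effective boundary, valid in any relative dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{section:intro}
Let $f:X\to Y$ be a fibration between normal projective varieties over an algebraically closed field, with geometric generic fiber $X_{\ol\eta}$. A basic problem is to understand how much of the positivity of $-K_X$ is inherited by $-K_Y$. Koll\'ar, Miyaoka and Mori showed that ampleness is inherited when $X$, $Y$ and $f$ are smooth \cite{KMM92}. In characteristic zero, Ejiri and Gongyo bounded the Iitaka dimension of a nef anticanonical divisor by that of its restriction to a general fiber of the maximal rationally connected fibration \cite{EG19}. Chang then found a counterpart of Iitaka's conjecture for arbitrary fibrations \cite{Cha23}. He proved that
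\begin{equation}\label{eq:C-}
\kappa(X,-K_X)\le\kappa(X_{\ol\eta},-K_{X_{\ol\eta}})+\kappa(Y,-K_Y) \tag{$C^-_{n,m}$}
\end{equation}
if $X$ is klt, $Y$ is $\Q$-Gorenstein, and the stable base locus of $-K_X$ does not dominate $Y$. Here $n=\dim X$ and $m=\dim Y$. The inequality asserts in particular that a multiple of $-K_Y$ has a nonzero section. Such sections come from Ambro's canonical bundle formula \cite{Amb05}, and hence from Hodge theory.

In positive characteristic, \eqref{eq:C-} needs a hypothesis on the singularities of $X_{\ol\eta}$: Benozzo gave counterexamples with non-normal fibers \cite{Ben22}. For fibers with good singularities, only special cases have been established. Ejiri proved that nefness and bigness descend under conditions on the $F$-singularities of the fibers \cite{Eji19}. Benozzo obtained \eqref{eq:C-} for threefolds and for fibrations over curves, under regularity assumptions \cite{Ben22}. In arbitrary dimension, Benozzo, Brivio and Chang proved it under a global splitting condition on the general fiber, called $K$-global $F$-regularity \cite{BBC23}. Many smooth fibers are not globally $F$-split, for instance non-ordinary abelian varieties and K3 surfaces, or the Fermat cubic surface in characteristic two.

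In this paper, we show that a local condition on the fiber is enough. For the rest of the paper the ground field is algebraically closed of characteristic $p>0$.

\begin{thm}[Corollary \ref{cor:main}]\label{thm:main intro}
Let $f:X\to Y$ be a surjective morphism between normal projective varieties whose geometric generic fiber $X_{\ol\eta}$ is integral and normal. Let $\Delta$ be an effective $\Q$-divisor on $X$ such that $K_X+\Delta$ is $\Q$-Cartier. Assume that
\begin{itemize}
\item[(i)] the stable base locus of $-(K_X+\Delta)$ does not dominate $Y$, and
\item[(ii)] $(X_{\ol\eta},\Delta_{\ol\eta})$ is strongly $F$-regular, or is klt and has a log resolution.
\end{itemize}
Then
$$\kappa(X,-(K_X+\Delta))\le\kappa(X_{\ol\eta},-(K_{X_{\ol\eta}}+\Delta_{\ol\eta}))+\kappa(Y,-K_Y).$$
\end{thm}

There is no restriction on $p$, on the dimensions, or on the Cartier index of $K_X+\Delta$, and $K_Y$ need not be $\Q$-Cartier. Condition (ii) is satisfied if $X_{\ol\eta}$ is smooth and $\Delta=0$. It is also satisfied by every klt pair of dimension at most three, since log resolutions exist in that range \cite{CP08,CJS20}. The theorem fails if (i) is omitted, or if klt is replaced by log canonical (Example \ref{eg:sharp}).

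The same argument gives a positive characteristic version of the injectivity theorems of \cite{EG19} and \cite{Cha23}.

\begin{thm}[Corollary \ref{cor:inj}]\label{thm:inj intro}
Under the assumptions of Theorem \ref{thm:main intro}, suppose that $\kappa(Y,-K_Y)=0$. Then there is a dense open subset $V_0\subseteq Y$ such that the restriction map
$$H^0(X,-l(K_X+\Delta))\to H^0(X_y,-l(K_X+\Delta)|_{X_y})$$
is injective for every closed point $y\in V_0$ and every $l>0$ such that $l(K_X+\Delta)$ is Cartier.
\end{thm}

Both theorems are deduced from the following substitute for Ambro's formula.

\begin{thm}[Corollary \ref{cor:cbf}]\label{thm:cbf intro}
Let $f:X\to Y$ be a projective surjective morphism between normal varieties such that $X_{\ol\eta}$ is integral and normal, and let $B$ be an effective $\Q$-divisor on $X$. Assume that
\begin{itemize}
\item[(i)] $K_X+B$ is $\Q$-linearly equivalent to the pullback of a $\Q$-Cartier divisor on $Y$, and
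\item[(ii)] $(X_{\ol\eta},B_{\ol\eta})$ is sharply $F$-pure, or is log canonical and has a log resolution.
\end{itemize}
Then $K_X+B\sim_\Q f^*(K_Y+B_Y)$ for an effective $\Q$-divisor $B_Y$ on $Y$.
\end{thm}

For globally $F$-split fibers and index prime to $p$, this is due to Das and Schwede \cite{DS17} and to Ejiri \cite[Section~3]{Eji17}. For relative dimension one, see Cascini, Tanaka and Xu \cite{CTX15} and Witaszek \cite{Wit21}. Unlike Ambro's theorem, Theorem \ref{thm:cbf intro} says nothing about the singularities of $(Y,B_Y)$.

When the fiber is globally $F$-split, $B_Y$ is defined by the Hasse invariant, the scalar by which the trace of Frobenius acts on a one-dimensional space. In general this scalar is zero. After an ample twist the trace becomes surjective on sections, which is the basis of the semi-positivity theorems of \cite{Pat14} and \cite{Eji17}. We regard the twisted trace as a vector in a representation of $GL_n$ and observe that surjectivity makes this vector semistable. An invariant polynomial not vanishing on it then takes the place of the Hasse invariant. The use of invariants to produce sections on the base of a family is familiar from the work of Cornalba and Harris \cite{CH88}.

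\subsection{Notation}
We fix an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral, and are defined over $k$ unless stated otherwise. The letter $q$ always denotes a power $p^e$ with $e\ge1$, and $F^e$ is the $e$-th iterate of the absolute Frobenius morphism. Log resolutions are projective. We also use the following conventions.
\begin{itemize}
\item A \emph{fibration} is a projective surjective morphism $f:X\to Y$ of normal varieties whose geometric generic fiber $X_{\ol\eta}$ is integral and normal. The flat pullback to $X_{\ol\eta}$ of a $\Q$-divisor $D$ on $X$ is written $D_{\ol\eta}$.
\item For a $\Q$-divisor $D=\sum d_iD_i$, we put $D^+:=\sum\max\{d_i,0\}D_i$ and $\lceil D\rceil:=\sum\lceil d_i\rceil D_i$.
\item Let $D$ be a $\Q$-Weil divisor on a normal projective variety $X$. If $H^0(X,\lfloor lD\rfloor)=0$ for all $l>0$, then $\kappa(X,D):=-\infty$. Otherwise $\kappa(X,D)+1$ is the transcendence degree of $\bigoplus_{l\ge0}H^0(X,\lfloor lD\rfloor)$. This depends only on the $\Q$-linear equivalence class of $D$. If $D\ge0$, then
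\begin{equation}\label{eq:kappa}
\kappa(X,D)=\trdeg_k\O(X\setminus\Supp D).
\end{equation}
\end{itemize}

\section{Preliminaries}\label{section:prelim}
\subsection{Traces of pluricanonical forms}
Let $Z$ be a normal variety of dimension $d$ over an algebraically closed field of characteristic $p$. For $j\in\Z$, a \emph{$j$-form} on $Z$ is a rational section of $\omega_Z^{\otimes j}$. Thus a $1$-form is a rational differential form of top degree, and a $0$-form is a rational function.

Fix $q=p^e$. We write $\Tr_Z$ for the trace of $F^e$ on $1$-forms, that is, the $e$-th iterate of the Cartier operator. It is additive and depends only on the function field. If $x_1,\dots,x_d$ is a separating transcendence basis and $dx:=dx_1\wedge\dots\wedge dx_d$, then for a rational function $g$ and $0\le a_i<q$ we have
\begin{equation}\label{eq:trace}
\Tr_Z(g^qx^a\,dx)=\begin{cases} g\,dx & \text{if } a=(q-1,\dots,q-1),\\ 0&\text{otherwise.}\end{cases}
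\end{equation}
The trace preserves regularity along every prime divisor of $Z$. We extend it to a map from $((j-1)q+1)$-forms to $j$-forms by
$$\Tr_Z(\beta^q\alpha):=\beta\Tr_Z(\alpha),$$
where $\beta$ is a $(j-1)$-form and $\alpha$ is a $1$-form.

\subsection{Singularities of pairs}
Let $Z$ be as above, and let $\Theta$ be an effective $\Q$-divisor on $Z$.

\begin{defn}[cf.\ \cite{SS10}]\label{defn:pure}
Let $G$ be an effective Weil divisor. We say that $(Z,\Theta)$ is \emph{$q$-pure along $G$} if every point of $Z$ has a neighborhood on which there is a $(1-q)$-form $\theta$ satisfying
$$\Div(\theta)\ge(q-1)\Theta+G\quad\text{and}\quad\Tr_Z(\theta)=1.$$
The pair is \emph{sharply $F$-pure} if it is $q$-pure along $0$ for some $q$. It is \emph{strongly $F$-regular} if for every $G$ it is $q$-pure along $G$ for some $q$.
\end{defn}

By duality, $\theta$ is a local splitting of $\O_Z\to F^e_*\O_Z(\lceil(q-1)\Theta\rceil+G)$. If $\theta$ works for $q$, then $\theta^{1+q+\dots+q^{i-1}}$ works for $q^i$. Hence these notions agree with the usual local ones.

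\begin{rem}\label{rem:facts}
(1) Both properties are preserved when $\Theta$ is replaced by a smaller effective $\Q$-divisor. If $(Z,\Theta)$ is strongly $F$-regular and $G\ge0$, then $(Z,\Theta+\e G)$ is sharply $F$-pure for all small rational $\e>0$. This is immediate from the definition.\\
(2) If $(Z,\Theta)$ is $q$-pure along an effective Cartier divisor whose support contains $\Sing Z\cup\Supp\Theta$, then it is strongly $F$-regular. This is \cite[Theorem~3.9]{SS10}, applied to affine open subsets.
\end{rem}

The next definition lets us treat the two alternatives in condition (ii) of Theorems \ref{thm:main intro} and \ref{thm:cbf intro} together.

\begin{defn}\label{defn:birat}
Let $W$ be a normal projective variety over an algebraically closed field of characteristic $p$, and let $\Delta\ge0$ be a $\Q$-divisor such that $K_W+\Delta$ is $\Q$-Cartier. We call $(W,\Delta)$ \emph{birationally $F$-pure} (resp.\ \emph{birationally $F$-regular}) if there is a birational morphism $\mu:Z\to W$ from a normal projective variety such that $(Z,\Delta_Z^+)$ is sharply $F$-pure (resp.\ strongly $F$-regular), where $K_Z+\Delta_Z=\mu^*(K_W+\Delta)$.
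\end{defn}

\begin{eg}\label{eg:birat}
Taking $\mu$ to be the identity, we see that sharply $F$-pure (resp.\ strongly $F$-regular) pairs are birationally $F$-pure (resp.\ birationally $F$-regular). The same holds for log canonical (resp.\ klt) pairs which have a log resolution. Indeed, a simple normal crossing pair with coefficients in $[0,1]$ (resp.\ $[0,1)$) is sharply $F$-pure (resp.\ strongly $F$-regular), by \eqref{eq:trace} and Remark \ref{rem:facts}~(2).
\end{eg}

\begin{lem}\label{lem:uniform}
Assume that $Z$ is projective and $(Z,\Theta)$ is strongly $F$-regular. For every line bundle $\L$ on $Z$ there is a rational $\e>0$ such that $(Z,\Theta+\e G)$ is strongly $F$-regular for all $G\in|\L|$.
\end{lem}
\begin{proof}
Fix an effective Cartier divisor $G_0$ whose support contains $\Sing Z\cup\Supp\Theta$. Let $U_q\subseteq|\L|$ be the set of $G$ such that $(Z,\Theta)$ is $q$-pure along $G_0+2G$. We claim that $U_q$ is open.

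Let $\mathcal E$ be the sheaf of $(1-q)$-forms $\theta$ with $\Div(\theta)\ge(q-1)\Theta+G_0$, and let $\{\gamma_i\}$ be a basis of $H^0(Z,\L)$. The divisor of $\gamma=\sum t_i^q\gamma_i$ lies in $U_q$ if and only if
$$F^e_*(\mathcal E\otimes\L^{-2})\to\O_Z,\qquad\theta\mapsto\Tr_Z(\gamma^2\theta)=\sum_{i,j}t_it_j\Tr_Z(\gamma_i\gamma_j\theta)$$
is surjective. As $Z$ is proper, this is an open condition on $(t_i)$. The map $(t_i)\mapsto(t_i^q)$ is a homeomorphism, so the claim follows.

The sets $U_q$ cover $|\L|$, so finitely many of them do. For $G\in U_q$, the pair $(Z,\Theta+G/(q-1))$ is $q$-pure along $G_0+G$, and hence strongly $F$-regular by Remark \ref{rem:facts}~(2). We take $\e=1/(q-1)$ for the largest $q$ in the finite cover.
\end{proof}

\subsection{Relative forms}\label{subsection:rel}
Let $f:X\to Y$ be a fibration with $Y$ smooth, and put $K:=k(Y)$. A \emph{relative $j$-form} is a rational section of $\omega_{X/Y}^{\otimes j}$, where $\omega_{X/Y}:=\omega_X\otimes f^*\omega_Y^{-1}$. Its order $\ord_E$ along a prime divisor $E$ of $X$ is measured in this sheaf. The function field of $X_{\ol\eta}$ is $k(X)\otimes_K\ol K$, and the space of $j$-forms on $X_{\ol\eta}$ is obtained from the space of relative $j$-forms by applying $\otimes_K\ol K$.

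The following lemma is the integrality of the trace of the relative Frobenius morphism (see \cite{PSZ18} and \cite[Section~2]{Eji17}), written in coordinates.

\begin{lem}\label{lem:integral}
Assume that $Y$ has \'etale coordinates $y_1,\dots,y_r$, and let $\sigma$ be a relative $((j-1)q+1)$-form. Then there are unique relative $j$-forms $\sigma_b$ such that
$$\Tr_{X_{\ol\eta}}(\sigma)=\sum_{0\le b_1,\dots,b_r<q}y^{b/q}\sigma_b.$$
If $\ord_E\sigma\ge-qn$ for a prime divisor $E$ of $X$ and an integer $n$, then $\ord_E\sigma_b\ge-n$ for every $b$.
\end{lem}
\begin{proof}
Uniqueness holds because the $y^{b/q}\in\ol K$ are linearly independent over $K$. Dividing $\sigma$ by the $q$-th power of a relative $(j-1)$-form of order $-n$ along $E$, we reduce to the case $j=1$, $n=0$.

Let $x_1,\dots,x_d$ be a separating transcendence basis of $k(X)/K$. Write $\sigma=\sum g_{a,b}^qx^ay^b\,dx$ with $g_{a,b}\in k(X)$ and all exponents in $[0,q-1]$. By \eqref{eq:trace}, the required formula holds with $\sigma_b=g_{(q-1,\dots,q-1),b}\,dx$. Applying \eqref{eq:trace} on $X$, we find
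$$\sigma_b\wedge dy=\Tr_X\Bigl(\prod_iy_i^{q-1-b_i}\cdot\sigma\wedge dy\Bigr).$$
Since $dy$ generates $\omega_Y$ and $\Tr_X$ preserves regularity along $E$, we get $\ord_E\sigma_b\ge0$.
\end{proof}

\section{Invariants of semilinear maps}\label{section:inv}
In this section, we construct the polynomial which replaces the Hasse invariant. We need the Hilbert--Mumford criterion, which holds in positive characteristic by Haboush's theorem.

\begin{thm}[{\cite{Hab75}, \cite[Theorem~2.1 and the appendices]{MFK94}}]\label{thm:HM}
Let $W$ be a finite dimensional rational representation of $SL_n$ over an algebraically closed field. If every homogeneous invariant polynomial of positive degree vanishes at $\psi\in W$, then $\lim_{t\to0}\lambda(t)\psi=0$ for some one-parameter subgroup $\lambda$ of $SL_n$.
\end{thm}

\begin{notation}\label{notation:semilinear}
Let $\Omega\supseteq k$ be an algebraically closed field, and let $N$ be an $\Omega$-vector space of dimension $n$. Let $\Psi=(\Psi_0,\dots,\Psi_{m-1})$ be a family of maps
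$$\Psi_j:\underbrace{N\times\dots\times N}_{q}\to N$$
which are $q^{-1}$-linear in each variable. This means that $\Psi_j$ is additive in each variable, and that multiplying one variable by $c\in\Omega$ multiplies the value by $c^{1/q}$. Given a basis $v_1,\dots,v_n$ of $N$, we define the \emph{coordinates} $\psi_{j,\mathbf i,l}$ of $\Psi$ by
$$\Psi_j(v_{i_1},\dots,v_{i_q})=\sum_l\psi_{j,\mathbf i,l}^{1/q}\,v_l,\qquad\mathbf i=(i_1,\dots,i_q).$$
The group $GL(N)$ acts by $(g\Psi)_j(u_1,\dots,u_q):=g\Psi_j(g^{-1}u_1,\dots,g^{-1}u_q)$. In coordinates, this is the base change to $\Omega$ of the rational representation
$$W:=\Bigl(((k^n)^*)^{\otimes q}\otimes(k^n)^{(q)}\Bigr)^{\oplus m}$$
of $GL_n$, where a matrix $(g_{il})$ acts on $(k^n)^{(q)}$ through $(g_{il}^q)$.
\end{notation}

Scalar matrices act trivially on $W$, so $SL_n$ and $GL_n$ have the same invariants. If $I\in k[W]$ is an invariant, its value $I(\Psi)\in\Omega$ at the coordinates of $\Psi$ does not depend on the basis. If $I$ is homogeneous of degree $\delta$, then
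\begin{equation}\label{eq:homog}
I(c^{1/q}\cdot g\Psi)=c^\delta I(\Psi)\qquad(c\in\Omega,\ g\in GL(N)).
\end{equation}

\begin{prop}\label{prop:invariant}
With Notation \ref{notation:semilinear}, suppose that there is a nonzero subspace $T\subseteq N$ contained in the span of $\bigcup_j\Psi_j(T,\dots,T)$. Then $I(\Psi)\ne0$ for some homogeneous invariant $I\in k[W]$ of positive degree.
\end{prop}
\begin{proof}
Suppose not. Taking invariants commutes with extension of the ground field, so Theorem \ref{thm:HM} applies over $\Omega$. We obtain a basis $v_1,\dots,v_n$ and integers $w_1,\dots,w_n$ such that $\lambda(t)\Psi$ tends to $0$, where $\lambda(t)v_i=t^{w_i}v_i$. In this basis,
\begin{equation}\label{eq:weights}
\psi_{j,\mathbf i,l}\ne0\quad\Longrightarrow\quad qw_l>w_{i_1}+\dots+w_{i_q}.
\end{equation}
Let $N^{\ge w}$ be the span of the $v_i$ with $w_i\ge w$. Since $T\ne0$, there is a largest integer $w$ such that $T\subseteq N^{\ge w}$. By \eqref{eq:weights}, each $\Psi_j(T,\dots,T)$ lies in $N^{\ge w+1}$. Hence so does $T$, a contradiction.
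\end{proof}

\section{Canonical bundle formula}\label{section:cbf}
This section is devoted to Theorem \ref{thm:cbf intro}. The base is not assumed to be complete, which will be used in Section \ref{section:main}.

\begin{thm}\label{thm:cbf}
Let $f:X\to Y$ be a fibration with $Y$ smooth, let $B$ be an effective $\Q$-divisor on $X$, and let $M$ be a $\Q$-divisor on $Y$. Assume that
\begin{itemize}
\item[(i)] $K_{X/Y}+B\sim_\Q f^*M$, and
\item[(ii)] $(X_{\ol\eta},B_{\ol\eta})$ is birationally $F$-pure.
\end{itemize}
Then $M$ is $\Q$-linearly equivalent to an effective $\Q$-divisor.
\end{thm}
\begin{proof}
Put $K:=k(Y)$. By (i), there are an integer $m>0$ and a relative $m$-form $s$ such that $mB$ and $mM$ are integral and
\begin{equation}\label{eq:s}
\Div(s)+mB=f^*(mM).
\end{equation}
We allow $p$ to divide $m$. Let $\mu:Z\to X_{\ol\eta}$ and $B_Z$ be as in Definition \ref{defn:birat}, so that $\Div_Z(s)=-mB_Z$. Fix $q=p^e$ such that $(Z,B_Z^+)$ is $q$-pure along $0$, and write $\Tr:=\Tr_Z=\Tr_{X_{\ol\eta}}$. For $0\le j<m$, define integers $j'$, $i_j$ and $k_j$ by
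$$j':=(j-1)q+1=i_j+mk_j,\qquad0\le i_j<m.$$

\noindent\textbf{Step 1.} We find finite dimensional $\ol K$-vector spaces $T_j$ of $j$-forms on $Z$, for $0\le j<m$, such that $T_0\ne0$ and
\begin{equation}\label{eq:T}
T_j\subseteq\Tr\bigl(T_0^{\,q-1}\cdot T_{i_j}\cdot s^{k_j}\bigr).
\end{equation}
Here a product of spaces is the span of the products of their elements.

For $j\in\Z$, let $\G_j$ be the coherent sheaf on $Z$ of $j$-forms $\sigma$ with $\Div(\sigma)+jB_Z\ge0$. Then $\G_0=\O_Z$ and $\G_{j+m}=s\G_j$. Let $0\le j<m$, let $\sigma$ be a local section of $\G_j$, and let $\theta$ be as in Definition \ref{defn:pure}. Then $\sigma=\Tr(\sigma^q\theta)$ and
$$\Div(\sigma^q\theta)\ge-qjB_Z+(q-1)B_Z^+\ge-j'B_Z.$$
Hence $\G_j$ is contained in the coherent sheaf $\mathcal I_j:=\Tr(F^e_*\G_{j'})$. Let $H$ be a sufficiently large multiple of an ample Cartier divisor on $Z$. Then both of the maps
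$$H^0(Z,H)^{\otimes(q-1)}\otimes H^0(Z,\G_{j'}(H))\to H^0(Z,\G_{j'}(qH))\xrightarrow{\Tr}H^0(Z,\mathcal I_j(H))$$
are surjective for every $0\le j<m$. For the first see \cite[Example~1.2.22]{Laz04}; for the second apply Serre vanishing to the kernel of $F^e_*\G_{j'}\to\mathcal I_j$. Since $\G_{j'}=s^{k_j}\G_{i_j}$, the spaces $T_j:=H^0(Z,\G_j(H))$ satisfy \eqref{eq:T}.

\noindent\textbf{Step 2.} We enlarge the $T_j$ to spaces which are defined over $K$ and stable under the trace.

Let $A$ be an effective Weil divisor on $X$. Let $R$ be the local ring of $Y$ at a point $y$ of codimension at most one. For $j\in\Z$, let $N_j(R)$ be the set of relative $j$-forms $\sigma$ such that
$$\Div(\sigma)+A+\lceil jB\rceil\ge0$$
over a neighborhood of $y$. It is the stalk at $y$ of the torsion-free coherent sheaf $f_*\O_X(jK_{X/Y}+A+\lceil jB\rceil)$. Thus it is a free $R$-module of finite rank which spans $N_j(K)$. Put $N_j:=N_j(K)\otimes_K\ol K$. Each $T_j$ lies in the $\ol K$-span of finitely many relative forms, so we may fix $A$ such that $T_j\subseteq N_j$ for $0\le j<m$.

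We claim that
\begin{equation}\label{eq:stable}
\Tr\bigl(N_0(R)^{q-1}\cdot N_{j'}(R)\bigr)\subseteq N_j(R)\otimes_RR^{1/q}.
\end{equation}
Indeed, $B\ge0$ and $j'\le qj$, so $\lceil j'B\rceil\le q\lceil jB\rceil$. Therefore every element $\sigma$ of $N_0(R)^{q-1}\cdot N_{j'}(R)$ satisfies $\Div(\sigma)\ge-q(A+\lceil jB\rceil)$ over a neighborhood of $y$. Shrinking this neighborhood so that it has \'etale coordinates, we get \eqref{eq:stable} from Lemma \ref{lem:integral}.

\noindent\textbf{Step 3.} We attach to $s$ a nonzero element of $K$.

Set $N:=\bigoplus_{j=0}^{m-1}N_j$, and write $u^{(i)}$ for the component of $u\in N$ in $N_i$. For $s'\in K^\times s$ and $0\le j<m$, define
$$\Psi_j^{s'}(u_1,\dots,u_q):=\Tr\bigl(u_1^{(0)}\cdots u_{q-1}^{(0)}\,u_q^{(i_j)}\,(s')^{k_j}\bigr).$$
This is $q^{-1}$-linear in each variable. By \eqref{eq:s} we have $s'N_i(K)=N_{i+m}(K)$ for all $i$. Hence \eqref{eq:stable} for $R=K$ shows that $\Psi_j^{s'}$ takes values in $N_j\subseteq N$, and that the coordinates of $\Psi^{s'}=(\Psi^{s'}_j)_j$ with respect to a basis of $\bigoplus_jN_j(K)$ lie in $K$.

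By \eqref{eq:T}, the subspace $T:=\bigoplus_jT_j$ satisfies the hypothesis of Proposition \ref{prop:invariant} for $\Psi^s$. We obtain a homogeneous invariant $I$ of degree $\delta>0$, with coefficients in $k$, such that
$$a:=I(\Psi^s)\in K^\times.$$

\noindent\textbf{Step 4.} We show that $\Div(a)+(q-1)\delta M\ge0$.

Let $R$ be the local ring of a prime divisor of $Y$, and let $t\in K^\times$ be a local equation of $mM$ there. By \eqref{eq:s}, $(s/t)N_i(R)=N_{i+m}(R)$ for all $i$. It follows from \eqref{eq:stable} that the coordinates of $\Psi^{s/t}$ with respect to a basis of $\bigoplus_jN_j(R)$ lie in $R$. Since the value of $I$ does not depend on the basis,
\begin{equation}\label{eq:inR}
I(\Psi^{s/t})\in R.
\end{equation}

Choose $c\in\ol K$ with $c^m=t^{-1}$, and let $g\in GL(N)$ act on $N_j$ as multiplication by $c^j$. Then $(g\Psi^s)_j=c^{\,j-i_j/q}\Psi^s_j$, while $\Psi_j^{s/t}=c^{mk_j/q}\Psi_j^s$. As $mk_j=qj-i_j+(1-q)$, we have
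$$\Psi^{s/t}=c^{(1-q)/q}\cdot g\Psi^s.$$
By \eqref{eq:homog}, $I(\Psi^{s/t})=c^{(1-q)\delta}a$. Taking $m$-th powers and using \eqref{eq:inR}, we get $t^{(q-1)\delta}a^m\in R$. This is the required inequality along the given prime divisor, and the theorem follows.
\end{proof}

\begin{cor}\label{cor:cbf}
Let $f:X\to Y$ be a fibration, and let $B$ be an effective $\Q$-divisor on $X$ such that $K_X+B\sim_\Q f^*L$ for a $\Q$-Cartier divisor $L$ on $Y$. If $(X_{\ol\eta},B_{\ol\eta})$ is birationally $F$-pure, then $L\sim_\Q K_Y+B_Y$ for some effective $\Q$-divisor $B_Y$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:cbf} over the smooth locus of $Y$ with $M=L-K_Y$, and take the closure of the resulting divisor.
\end{proof}

\section{Anticanonical Iitaka dimensions}\label{section:main}
In this section, we prove Theorems \ref{thm:main intro} and \ref{thm:inj intro}. By \eqref{eq:kappa}, the problem is to compare regular functions on the complements of two divisors. We do this in the following setting.

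\begin{notation}\label{notation:main}
Let $f:X\to Y$ be a fibration with $Y$ smooth. Let $B$ and $M$ be effective $\Q$-divisors on $X$ and $Y$ such that $K_{X/Y}+B\sim_\Q f^*M$ and $(X_{\ol\eta},B_{\ol\eta})$ is birationally $F$-regular. Put
$$V:=Y\setminus\Supp M\quad\text{and}\quad U:=f^{-1}(V)\setminus\Supp B.$$
Fix a dense open subset $V_0\subseteq V$ over which $f$ is flat, with fibers which are geometrically integral, geometrically normal, and not contained in $\Supp B$. For a point $P\in V_0$, not necessarily closed, let $\xi_P$ be the generic point of the fiber over $P$. Note that $\xi_P\in U$ and that $f$ is smooth at $\xi_P$.
\end{notation}

In the next proof we blow up the base and perturb the boundary, as in the proofs of the injectivity theorems of \cite{EG19} and \cite{Cha23}.

\begin{prop}\label{prop:vanish}
With Notation \ref{notation:main}, let $P\in V_0$. If a nonzero function $h\in\O(U)$ vanishes at $\xi_P$, then some nonzero function in $\O(V)$ vanishes at $P$.
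\end{prop}
\begin{proof}
Since $h\ne0$, the point $P$ is not the generic point of $Y$. Removing from $Y$ a proper closed subset of $\ol{\{P\}}$, we may assume that $\ol{\{P\}}$ is smooth and contained in $V_0$. The removed set has codimension at least two, so $\O(V)$ is unchanged.

Let $\pi:Y'\to Y$ be the blow-up along $\ol{\{P\}}$, and let $G$ be the prime divisor $\pi^{-1}(\ol{\{P\}})$. Put $M':=\pi^*M$, and let $f':X'\to Y'$ be the base change of $f$. By the choice of $V_0$, the scheme $X'$ is a normal variety, and $G':=f'^*G$ is a prime divisor whose generic point lies over $\xi_P$. We identify $X'\setminus G'$ with an open subset of $X$, and let $B'$ be the closure in $X'$ of the restriction of $B$.

Let $s$ be as in \eqref{eq:s}. At $\xi_P$ the morphism $f$ is smooth and $s$ generates $\omega_{X/Y}^{\otimes m}$, so $\ord_{G'}s=0$. Hence $\Div_{X'}(s)+mB'=f'^*(mM')$, that is,
$$K_{X'/Y'}+B'\sim_\Q f'^*M'.$$
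The function $h$ vanishes along $G'$, and its poles lie in the support of $B'+f'^*M'$. Thus there is an integer $c>0$ such that $\Div(h)+cB'+cf'^*M'\ge G'$. For rational $0<\e\le1/c$, the divisor
$$B_\e:=B'+\e\bigl(\Div(h)+cf'^*M'-G'\bigr)$$
is effective, and
$$K_{X'/Y'}+B_\e\sim_\Q f'^*\bigl((1+\e c)M'-\e G\bigr).$$

Let $Z\to X_{\ol\eta}$ be as in Definition \ref{defn:birat}, with $(Z,B_Z^+)$ strongly $F$-regular. The divisor induced by $B_\e$ on $Z$ is $B_Z+\e\Div_Z(h)$, whose positive part is at most $B_Z^++\e\Div_Z(h)^+$. By Remark \ref{rem:facts}~(1), the pair $(X_{\ol\eta},(B_\e)_{\ol\eta})$ is birationally $F$-pure for small $\e$. Theorem \ref{thm:cbf} now gives $\varphi\in k(Y)^\times$ and $l>0$ with
$$\Div_{Y'}(\varphi)+l(1+\e c)M'\ge l\e G.$$
Hence $\varphi$ is regular on $V$ and vanishes at $P$.
\end{proof}

Fibers of the Iitaka fibration of $M$ may be very singular, so we do not restrict $f$ to them. Instead we apply the proposition to a non-closed point.

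\begin{prop}\label{prop:indep}
With Notation \ref{notation:main}, let $E$ be the fraction field of $\O(V)$. If $g_1,\dots,g_n\in\O(U)$ are algebraically independent over $E$, then they are algebraically independent over $k(Y)$.
\end{prop}
\begin{proof}
Suppose that $Q(g_1,\dots,g_n)=0$ for a nonzero polynomial $Q$ over $k(Y)$. Choose a nonempty affine open subset $\Spec S\subseteq V_0$ on which the nonzero coefficients of $Q$ are units. The ring $S\otimes_{\O(V)}E$ is a nonzero localization of $S$, and is finitely generated over $E$. Any maximal ideal of it gives a point $P\in\Spec S$ such that $\O(V)\to k(P)$ is injective and $k(P)$ is a finite extension of $E$.

The image $\ol Q$ of $Q$ in $k(P)[z_1,\dots,z_n]$ is nonzero. This domain is finite over $E[z_1,\dots,z_n]$, so $\ol Q$ divides a nonzero polynomial $Q'$ with coefficients in $E$. Clearing denominators, we may assume that these coefficients lie in $\O(V)$. Then
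$$h:=Q'(g_1,\dots,g_n)\in\O(U)$$
is nonzero, by the independence of the $g_i$ over $E$. It vanishes at $\xi_P$, because the images of the $g_i$ in $k(\xi_P)$ form a zero of $\ol Q$. By Proposition \ref{prop:vanish}, the map $\O(V)\to k(P)$ is not injective. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $f:X\to Y$ be a fibration between projective varieties, and let $\Delta$ and $D$ be effective $\Q$-divisors on $X$. Assume that
\begin{itemize}
\item[(i)] $D\sim_\Q-(K_X+\Delta)$, and
\item[(ii)] $(X_{\ol\eta},\Delta_{\ol\eta}+D_{\ol\eta})$ is birationally $F$-regular.
\end{itemize}
Then
$$\kappa(X,-(K_X+\Delta))\le\kappa(X_{\ol\eta},-(K_{X_{\ol\eta}}+\Delta_{\ol\eta}))+\kappa(Y,-K_Y).$$
\end{thm}
\begin{proof}
Put $B:=\Delta+D$. By Corollary \ref{cor:cbf} with $L=0$, there is an effective $\Q$-divisor $M\sim_\Q-K_Y$. Over the smooth locus of $Y$ we are in the setting of Notation \ref{notation:main}, and we define $U$, $V$ and $E$ accordingly. Since $Y$ is normal, $\O(V)=\O(Y\setminus\Supp M)$. Hence $\trdeg_kE=\kappa(Y,-K_Y)$ by \eqref{eq:kappa}.

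Choose a maximal family $g_1,\dots,g_n\in\O(X\setminus\Supp D)\subseteq\O(U)$ which is algebraically independent over $E$. Every element of $\O(X\setminus\Supp D)$ is algebraic over $E(g_1,\dots,g_n)$, so
$$\kappa(X,D)\le n+\kappa(Y,-K_Y).$$
By Proposition \ref{prop:indep}, the $g_i$ are algebraically independent over $k(Y)$, and hence over its algebraic closure. They are regular on $X_{\ol\eta}\setminus\Supp D_{\ol\eta}$, so $n\le\kappa(X_{\ol\eta},D_{\ol\eta})$. Finally, the generic fiber of $f$ is smooth in codimension one because $X_{\ol\eta}$ is normal. Therefore $D_{\ol\eta}\sim_\Q-(K_{X_{\ol\eta}}+\Delta_{\ol\eta})$, and the inequality follows.
\end{proof}

It remains to produce $D$ from the assumption on the stable base locus. In place of Bertini's theorem we average many members of a linear system (compare Tanaka's perturbation theorem \cite{Tan17}).

\begin{lem}\label{lem:member}
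Let $f:X\to Y$ be a fibration between projective varieties, and let $\Delta$ be an effective $\Q$-divisor on $X$ such that $K_X+\Delta$ is $\Q$-Cartier. Assume that the stable base locus of $-(K_X+\Delta)$ does not dominate $Y$, and that $(X_{\ol\eta},\Delta_{\ol\eta})$ is birationally $F$-regular. Then there is an effective $\Q$-divisor $D$ satisfying conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:main}.
\end{lem}
\begin{proof}
Let $Z\to X_{\ol\eta}$ be as in Definition \ref{defn:birat}, and put $d:=\dim Z$. Choose $l>0$ such that $l(K_X+\Delta)$ is Cartier and the base locus of $\Lambda:=|-l(K_X+\Delta)|$ does not dominate $Y$. Let $\L$ be the pullback of $\O_X(-l(K_X+\Delta))$ to $Z$. Take $\e>0$ as in Lemma \ref{lem:uniform} for $(Z,\Delta_Z^+)$ and $\L^{\otimes d}$, and fix an integer $r\ge\max\{d,1/\e\}$.

For each subvariety of $Z$, the members of $\Lambda$ whose pullbacks contain it form a proper linear subspace. Since $k$ is infinite, we can choose $D_1,\dots,D_r\in\Lambda$ successively so that any $i$ of their pullbacks to $Z$ meet in codimension at least $i$. In particular, no point of $Z$ lies on more than $d$ of them. Set
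$$D:=\frac1{lr}(D_1+\dots+D_r).$$
Near each point of $Z$, the pullback $D_Z$ of $D$ is at most $\e G$ for some $G\in|\L^{\otimes d}|$. Hence $(Z,\Delta_Z^++D_Z)$ is strongly $F$-regular. As $(\Delta_Z+D_Z)^+\le\Delta_Z^++D_Z$, condition (ii) holds.
\end{proof}

In view of Example \ref{eg:birat}, the next two corollaries contain Theorems \ref{thm:main intro} and \ref{thm:inj intro}.

\begin{cor}\label{cor:main}
Under the assumptions of Lemma \ref{lem:member},
$$\kappa(X,-(K_X+\Delta))\le\kappa(X_{\ol\eta},-(K_{X_{\ol\eta}}+\Delta_{\ol\eta}))+\kappa(Y,-K_Y).$$
\end{cor}
\begin{proof}
Combine Lemma \ref{lem:member} with Theorem \ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:inj}
Under the assumptions of Lemma \ref{lem:member}, suppose that $\kappa(Y,-K_Y)=0$. Then there is a dense open subset $V_0\subseteq Y$ such that no nonzero section of a positive Cartier multiple of $-(K_X+\Delta)$ vanishes identically on a closed fiber over $V_0$.
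\end{cor}
\begin{proof}
Take $D$ from Lemma \ref{lem:member}, and use the notation of the proof of Theorem \ref{thm:main}, with $V_0$ as in Notation \ref{notation:main}. Then $\O(V)=k$. Suppose that a nonzero section vanishes on the fiber over a closed point $y\in V_0$. Dividing a power of it by a section whose divisor is a multiple of $D$, we get a nonzero function in $\O(U)$ vanishing at $\xi_y$. By Proposition \ref{prop:vanish}, a nonzero constant vanishes at $y$, which is absurd.
\end{proof}

Equality holds in Corollary \ref{cor:main} for products. We close with an example which shows why the hypotheses are needed.

\begin{eg}\label{eg:sharp}
Let $Y$ be a smooth plane cubic, and let $X$ be the blow-up of the vertex of the projective cone over $Y$. Then $f:X\to Y$ is a $\mathbb P^1$-bundle. Let $C_-$ be the exceptional section, and let $C_+$ be the pullback of a hyperplane section missing the vertex. We have $K_X+C_-+C_+\sim0$, and $C_+$ is big and base point free. For both $\Delta=0$ and $\Delta=C_-$,
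$$\kappa(X,-(K_X+\Delta))=2>1+0=\kappa(X_{\ol\eta},-(K_{X_{\ol\eta}}+\Delta_{\ol\eta}))+\kappa(Y,-K_Y).$$
For $\Delta=0$, condition (ii) of Theorem \ref{thm:main intro} holds, but the stable base locus is $C_-$. For $\Delta=C_-$, condition (i) holds, and $(X_{\ol\eta},\Delta_{\ol\eta})$ is log canonical and sharply $F$-pure.
\end{eg}

\end{document}
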